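# Hitting Forbidden Minors and Beyond under Structural Parameterizations: Kernels of Doubly Exponential Degree

Claude

*Autonomous unpublished manuscript*

## Abstract

Jansen and Pieterse proved that for every finite set $\mathcal F$ of connected graphs, deleting $k$ vertices to destroy all $\mathcal F$-minors has a polynomial kernel parameterized by the size of a modulator $X$ to treedepth $\eta$. Bougeret, Brandwein, and Sau extended the method to elimination distance. We strengthen these results in three ways.

First, closure under minors is unnecessary. A polynomial kernel exists for vertex deletion to every CMSO-definable class that is closed under subgraphs and disjoint unions and excludes a topological minor. This covers forbidden topological minors, immersions, and degree bounds.

Second, we determine how the degree of the kernel grows. For connected minors and topological minors we obtain $|X|^{2^{2^{O_{\mathcal F}(\eta)}}}$ vertices. Degree $2^{2^{\Omega(\eta)}}$ is necessary already for $\mathcal F=\{K_4\}$.

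Third, we settle the role of connectivity. Every finite $\mathcal F$ admits a polynomial Turing kernel, but $\mathcal F=\{2K_4\}$ admits no polynomial kernel. The lower bounds assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.

## 1 Introduction

How far can an instance of an NP-hard problem be shrunk in polynomial time, if it is only a few vertices away from being simple? Kernelization makes this question precise. A *polynomial kernel* maps an instance, in polynomial time, to an equivalent one whose size is polynomial in a chosen parameter. When solutions are large, a useful parameter is the size of a *modulator*, a vertex set whose removal leaves a simple graph. An influential example is the kernel of Jansen and Bodlaender [21] for Vertex Cover parameterized by a feedback vertex set.

**Problem statement.** In $\mathcal F$-Deletion, for a fixed nonempty finite set $\mathcal F$ of graphs, one asks whether deleting at most $k$ vertices can destroy all minors from $\mathcal F$. It has a polynomial kernel parameterized by a vertex cover [14]. For modulators to constant treedepth, Gajarský et al. [16] treated sparse input graphs, and Bougeret and Sau [7] treated Vertex Cover on general graphs. Jansen and Pieterse [22] then obtained a polynomial kernel for every set $\mathcal F$ of connected graphs. They also showed that for Vertex Cover and treedepth $\eta$, its degree must be at least $2^{\eta-4}$.

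Later work enlarged the class to which the modulator leads, for Vertex Cover [5, 20] and for Feedback Vertex Set [11]. The most general result is due to Bougeret, Brandwein, and Sau [4]. For connected $\mathcal F$, they lift a polynomial kernel for the solution size to one for a modulator to bounded elimination distance from the $\mathcal F$-minor-free graphs. They also give upper and lower bounds on the degree. They leave open both the gap between these bounds and the disconnected case. The recent lower-bound framework of Ghazy, Greilhuber, and Hartmann [17] also assumes connectivity. This leaves the following questions.

> Which properties of minor-closed classes make these kernels possible? What is their true degree? Must the forbidden graphs be connected?

We work with a general target class $\Pi$. Two graphs with a common set $B$ of boundary vertices are *equivalent* if gluing any graph to them along $B$ yields either two members of $\Pi$ or two non-members. Let $\iota(t)$ be the largest number of equivalence classes for $|B|\le t$. We call $\Pi$ *tame* if it satisfies the following conditions.

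- **(T1)** $\Pi$ contains the null graph and is closed under subgraphs.
- **(T2)** $\Pi$ is closed under disjoint unions.
- **(T3)** For some $\ell\ge2$, no member of $\Pi$ contains a subdivision of $K_\ell$.
- **(T4)** $\iota(t)$ is finite for every $t$.
- **(T5)** Membership in $\Pi$ is decidable in polynomial time.

A *solution* for $G$ is a set $Y\subseteq V(G)$ with $G-Y\in\Pi$. The minimum size of a solution is $\operatorname{opt}(G)$.

> **$\Pi$-Deletion parameterized by a treedepth-$\eta$ modulator**
> **Input:** A graph $G$, an integer $k$, and $X\subseteq V(G)$ with $\operatorname{td}(G-X)\le\eta$.
> **Parameter:** $|X|$.
> **Question:** Is $\operatorname{opt}(G)\le k$?

**Our results.** The main theorem also covers the elimination distance $\operatorname{ed}_\Pi$, which is at most the treedepth.

**Theorem 1.** *Let $\Pi$ be tame and $\eta\ge1$. There are a constant $d\le(2\iota(2\eta+\ell))^{2^{O_\ell(\eta)}}$ and a polynomial-time algorithm that, given $G$ and $X$ with $\operatorname{ed}_\Pi(G-X)\le\eta$, computes*

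- *an induced subgraph $G'$ and an integer $\Delta$ with $\operatorname{opt}(G)=\operatorname{opt}(G')+\Delta$, and*
- *a solution for $G'$ of size $O(|X|^d)$.*

*If $\operatorname{td}(G-X)\le\eta$, then $G'$ has $O(|X|^d)$ vertices. In particular, $\Pi$-Deletion parameterized by a treedepth-$\eta$ modulator has a polynomial kernel.*

Every class definable in counting monadic second-order logic (CMSO) satisfies (T4) [2, 9]. For the treedepth statement we only test membership of graphs of bounded treewidth, so Courcelle's theorem [9] can replace (T5). Thus Theorem 1 applies to forbidden connected topological minors, to forbidden connected immersions, and to graphs of bounded maximum degree. These classes are in general not minor-closed and lie outside [4, 22].

Condition (T3) cannot be dropped. The graphs with no $K_4-e$ subgraph satisfy the other four conditions, and their deletion problem has no polynomial kernel for some $\eta$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [6].

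For minors and topological minors we obtain the following degree.

**Theorem 2.** *Let $\mathcal F$ be a finite set of connected graphs, and let $\Pi$ exclude $\mathcal F$ as minors or as topological minors. Then $\Pi$ is tame, and Theorem 1 holds with $d=2^{2^{O_{\mathcal F}(\eta)}}$. If $\Pi$-Deletion has a polynomial kernel parameterized by $k$, then it has a kernel of size $O(|X|^{2^{2^{O_{\mathcal F}(\eta)}}})$ for modulators with $\operatorname{ed}_\Pi(G-X)\le\eta$.*

For minors, the last hypothesis holds when $\mathcal F$ contains a planar graph [15, 19]; see [4]. Theorem 2 contains the main theorem of [22] and the exact-kernel theorem of [4]. Its doubly exponential degree is optimal up to the constant in the top exponent.

**Theorem 3.** *Let $h\ge4$. Let $\Pi$ contain all graphs of treewidth at most $h-2$, and no graph that contains a subdivision of $K_h$. Let $\eta\ge h+6$ and $q=2^{2^{\eta-h-6}+2}$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, $\Pi$-Deletion parameterized by a treedepth-$\eta$ modulator has no kernel of bitsize $O(|X|^{q-\varepsilon})$ for any $\varepsilon>0$.*

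So the optimal degree for hitting $K_h$-minors is $2^{2^{\Theta(\eta)}}$ for every fixed $h\ge4$. This is exponentially larger than the lower bound of [22]. Finally, we allow disconnected forbidden minors.

**Theorem 4.** *Consider $\mathcal F$-Deletion parameterized by a treedepth-$\eta$ modulator.*

*(a) For every finite $\mathcal F$ and every $\eta$, the problem has a polynomial Turing kernel. More precisely, in polynomial time one can compute a list of instances of a problem in $\mathsf{NP}$, each of size $O(|X|^{2^{2^{O_{\mathcal F}(\eta)}}})$, such that the input is a yes-instance if and only if one of them is.*

*(b) For $\mathcal F=\{2K_4\}$, where $2K_4$ consists of two disjoint copies of $K_4$, and $\eta=8$, there is no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

The closest earlier result to (a) is the Turing kernel of Donkers and Jansen [13] for families containing a graph of maximum degree at most one.

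**Techniques.** The outer structure of the kernel comes from [7, 16, 22]. One marks polynomially many components of $G-X$, deletes the others, moves one vertex of each marked component into $X$, and repeats. As in [4, 7, 11, 20, 22], the difficulty is to bound the size of minimal *blocking sets*.

After a solution is removed, a component $C$ of $G-X$ falls into *pieces* attached to $X$. A *policy* specifies which types of pieces can be tolerated. A set $Z\subseteq X$ *blocks* $C$ if every optimal solution for $C$ leaves an intolerable piece, even when only attachments in $Z$ are taken into account. Section 2 gives the formal definitions.

**Lemma 5 (Main lemma).** *For every tame $\Pi$ and every $\eta\ge1$ there is a constant $\gamma\le(2\iota(2\eta+\ell))^{2^{O_\ell(\eta)}}$ with the following property. If $C$ is a component of $G-X$ with $\operatorname{ed}_\Pi(C)\le\eta$, and $\mathcal A$ is a policy, then every inclusion-minimal set that blocks $C$ under $\mathcal A$ has at most $\gamma$ vertices.*

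This replaces the labeled-minor lemma of [22] and its extension in [4]. Its proof uses only monotonicity, finite index, and the fact that a tolerated piece has fewer than $\ell$ attachments.

**Organization.** Section 2 contains preliminaries, and Section 3 outlines the proof of the main lemma. Section 4 derives Theorems 1, 2, and 4(a). Appendix A develops the tools for boundaried graphs, Appendix B proves the statements marked (★), and Appendix C proves the main lemma. The lower bounds are in Appendix D.

## 2 Preliminaries

Graphs are finite and simple, forbidden graphs are non-null, and we assume $X\neq\emptyset$. Constants in $O(|X|^d)$ depend on $\Pi$ and $\eta$.

For the sake of Theorem 4(a), we prove Theorem 1 in a slightly more general setting. Some vertices may be *red*, and membership in $\Pi$ may depend on the colors. The modulator must contain all red vertices, and (T2) is required only for graphs without red vertices. An ordinary graph class simply ignores colors. By (T1) and (T2), $\operatorname{opt}$ is additive over the components of any subgraph of $G-X$.

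**Elimination distance** [8]. Let $\mathcal B$ be either $\Pi$ or the class consisting of the null graph. We have $\operatorname{ed}_{\mathcal B}(G)\le\eta$ if for every component $C$ of $G$, either $C\in\mathcal B$, or $\eta\ge1$ and $\operatorname{ed}_{\mathcal B}(C-r)\le\eta-1$ for some vertex $r$ of $C$. The second choice of $\mathcal B$ gives treedepth.

Unfolding the definition gives a *decomposition*, whose *leaves* are the components in $\mathcal B$ at which the recursion stops. The neighbors of a leaf are among the at most $\eta$ vertices removed above it. For fixed $\eta$, exhaustive search finds a decomposition in polynomial time. The next observation is standard.

**Observation 6.** *Let $C$ have no red vertices, and fix a decomposition witnessing $\operatorname{ed}_\Pi(C)\le\eta$. An optimal solution for $C$ has at most $\eta$ vertices in each leaf.*

*Proof.* Otherwise, replace its vertices in the leaf by the neighbors of the leaf. By (T1) and (T2), this gives a smaller solution. ∎

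**Boundaried graphs.** A *$B$-graph* is a graph whose vertex set contains $B$. For $B$-graphs $H$ and $J$, we form $H\oplus J$ from disjoint copies by identifying the two copies of each vertex of $B$ and merging parallel edges.

Let $\mathcal P$ be a subgraph-closed class. Write $H\preceq_B H'$ if $H'\oplus J\in\mathcal P$ implies $H\oplus J\in\mathcal P$ for every $B$-graph $J$. Write $H\equiv_B H'$ if this holds in both directions. Unless stated otherwise, $\mathcal P=\Pi$. The following facts are immediate.

- **(G1)** If $H$ is a subgraph of $H'$, then $H\preceq_B H'$.
- **(G2)** If $H\preceq_B H'$ and $A\subseteq V(J)$, then $H\oplus J\preceq_A H'\oplus J$.
- **(G3)** If $H\preceq_B H'$ and $H'\in\mathcal P$, then $H\in\mathcal P$.

We also use these notions when $\mathcal P$ is a class of $B$-graphs closed under subgraphs containing $B$. In that case $A=B$ in (G2).

**Lemma 7.** *Suppose $\equiv_B$ has at most $M$ classes, and let $P=H_1\oplus\dots\oplus H_M\oplus R$. Then $P\oplus H_i\equiv_B P$ for some $i$.*

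*Proof.* Let $P_j=H_1\oplus\dots\oplus H_j$, with $P_0$ the edgeless graph on $B$. By (G1), $P_0\preceq_B\dots\preceq_B P_M$. Two of these graphs are equivalent, so two consecutive ones are, say $P_{i-1}\oplus H_i\equiv_B P_{i-1}$. Glue $H_i\oplus\dots\oplus H_M\oplus R$ to both sides. ∎

The next definitions are relative to the modulator $X$.

**Definition 8 (piece, type).** Let $H$ be any graph. For each component $K$ of $H-X$, the graph with vertex set $V(K)\cup N_H(K)$ and all edges of $H$ that have an end in $K$ is a *piece* of $H$. The *attachments* of a piece $Q$ are $\partial Q=V(Q)\cap X$. Its *type* consists of $\partial Q$ and the $\equiv_{\partial Q}$-class of $Q$.

**Definition 9 (policy, blocking).** A set $\mathcal A$ of types is *proper* if all pieces with type in $\mathcal A$ belong to $\Pi$. A proper set is a *policy* if, whenever a piece $Q$ has type in $\mathcal A$,

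- $|\partial Q|<\ell$, and
- every piece that is a subgraph of $Q$ also has type in $\mathcal A$.

A graph is *good* if all its pieces have types in $\mathcal A$. A set $Z\subseteq X$ *blocks* a component $C$ of $G-X$ under $\mathcal A$ if there is no optimal solution $Y$ for $C$ such that $G[(V(C)\setminus Y)\cup Z]$ is good.

For a policy, subgraphs of good graphs are good. Hence supersets of blocking sets are blocking.

**Lemma 10 (★).** *Fix a tame $\Pi$ and constants $\eta,z$. Let $C$ be a component of $G-X$ with $\operatorname{ed}_\Pi(C)\le\eta$, let $Z\subseteq X$ with $|Z|\le z$, and let $\mathcal A$ be a proper set of types with attachments in $Z$. In polynomial time one can compute $\operatorname{opt}(C)$ and decide whether $Z$ blocks $C$ under $\mathcal A$.*

**Lemma 11 (★).** *If $\Pi$ excludes a finite set $\mathcal F$ of graphs, connected or not, as minors or as topological minors, then $\iota(t)\le2^{2^{O_{\mathcal F}(t)}}$ for $t\ge1$.*

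## 3 Overview of the main lemma

We look for a small set $Z\subseteq X$ that is *faithful*. Roughly, any nearly optimal solution that works when only edges to $Z$ are visible can be exchanged for one that is no larger and works when all edges to $X$ are visible. We construct $Z$ along a decomposition. The undeleted ancestors of the current subgraph form a boundary $S$. For each $s\in S$ we fix a set of fewer than $\ell$ permitted attachments for its piece. This makes the number $M$ of boundary behaviors independent of $|X|$.

Suppose the current subgraph is disconnected. At most $|S|$ of its components exceed their local optimum. By Lemma 7, only a few components are needed to account for the behavior at the boundary. It therefore suffices to combine the faithful sets of $M(M+|S|)$ components.

Suppose instead that it is connected, with top vertex $r$. If $r$ is kept, we must guess the attachments of its piece. Given a guess, the corresponding faithful set of size $b$ either handles the solution or contains another attachment of that piece. This gives a search tree of depth less than $\ell$ and branching $b$.

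Each level thus changes the bound from $b$ to roughly $b^\ell$, which explains the double exponential. Appendix D shows that one level really can square the width of the clauses that a component expresses.

Finally, the leaves of the decomposition may have many neighbors in $X$. Minimality of the blocking set supplies an optimal solution whose pieces have at most $\ell$ attachments in that set. Appending this solution to the decomposition at most doubles its depth.

## 4 Kernelization

The kernel rests on the following lemma, whose role is that of Lemma 6 in [22].

**Lemma 12.** *Let $\Pi$ be tame and let $\gamma$ be as in Lemma 5. Given $G$ and $X$ with $\operatorname{ed}_\Pi(G-X)\le\eta$, one can in polynomial time delete components of $G-X$ to obtain a graph $G'$, and compute an integer $\Delta$, such that $\operatorname{opt}(G)=\operatorname{opt}(G')+\Delta$ and $G'-X$ has $O(|X|^{\gamma+\ell})$ components.*

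We first derive the theorems from it.

*Proof of Theorem 1.* If $\operatorname{td}(G-X)\le\eta$, let $\mathcal B$ consist of the null graph. Otherwise let $\mathcal B=\Pi$. Perform $\eta$ rounds. In each round, apply Lemma 12, and then move into the modulator the top vertex of an optimal decomposition of every remaining component that is not in $\mathcal B$.

A round reduces $\operatorname{ed}_{\mathcal B}(G-X)$ if it is positive. It turns a modulator of size $m$ into one of size $O(m^{\gamma+\ell})$. We end with $G'$ and $X'$ such that $G'-X'\in\mathcal B$ and $|X'|=O(|X|^d)$, where $d=(\gamma+\ell)^\eta$. This $d$ has the stated form. The set $X'$ is a solution, and in the treedepth case $X'=V(G')$.

Let $\Delta$ be the sum of the offsets. If $k-\Delta<0$ or $k-\Delta\ge|X'|$, the answer is known. Otherwise $(G',X',k-\Delta)$ is the reduced instance. ∎

*Proof of Theorem 2.* Conditions (T1) and (T2) are clear. Condition (T3) holds with $\ell=\max(2,\min_{F\in\mathcal F}|V(F)|)$. Condition (T4) and the bound on $d$ follow from Lemma 11. Condition (T5) holds because containment of a fixed minor or topological minor is decidable in polynomial time [18, 24]. The reduced instance has budget $O(|X|^d)$, so applying a kernel for the solution size proves the last statement. ∎

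*Proof of Lemma 12.* Let
$$\rho=|X|+1+(\ell^2+\iota(\ell)^2)(|X|+1)^\ell .$$

**Marking procedure.** For every $Z\subseteq X$ with $|Z|\le\gamma$, and every proper set $\mathcal A'$ of types with attachments in $Z$, mark $\rho$ components of $G-X$ that $Z$ blocks under $\mathcal A'$. If there are fewer, mark them all.

For each $Z$ there are constantly many sets $\mathcal A'$. Thus $O(|X|^{\gamma+\ell})$ components are marked, in polynomial time by Lemma 10. Delete the unmarked components, and let $\Delta$ be the sum of their optima. Correctness follows by applying the next claim repeatedly.

**Claim 13.** *Let $\widetilde G$ arise from $G$ by deleting some unmarked components. Let $C^*$ be an unmarked component that remains, and let $\widehat G=\widetilde G-V(C^*)$. Then $\operatorname{opt}(\widetilde G)=\operatorname{opt}(\widehat G)+\operatorname{opt}(C^*)$.*

*Proof.* The inequality $\ge$ follows from (T1). For the converse, take an optimal solution $\widehat Y$ for $\widehat G$. Put $H=\widehat G-\widehat Y$ and $X_0=X\setminus\widehat Y$.

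Call a type *frequent* if it has fewer than $\ell$ attachments and at least $\iota(\ell)$ pieces of $H$ have this type. For each $\ell$-subset of $X$, fewer than $\binom\ell2$ pieces of $H$ attach to all its vertices, since otherwise $H$ contains a subdivision of $K_\ell$. Each smaller subset is the attachment set of at most $\iota(\ell)^2$ pieces of infrequent type. Therefore
$$H\text{ has at most }(\ell^2+\iota(\ell)^2)(|X|+1)^\ell\text{ pieces of infrequent type.}\tag{1}$$

Let $\mathcal A$ contain the type of a piece $Q$ if $H$ has a piece $Q'$ of frequent type with $\partial Q\subseteq\partial Q'$ and $Q^+\preceq_{\partial Q'}Q'$. Here $Q^+$ is $Q$ with the vertices of $\partial Q'\setminus\partial Q$ added as isolated vertices. By (G2), the condition depends only on the type of $Q$. By (G1) and (G3), $\mathcal A$ is a policy. It contains all frequent types.

We first show that
$$\text{adding any finite collection of pieces with types in }\mathcal A\text{ to }H\text{ gives a graph in }\Pi.\tag{2}$$
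Add the pieces one at a time. Let $H_1\in\Pi$ be the current graph, $Q$ the next piece, and $Q'$ its witness. The graph $H_1$ has at least $\iota(\ell)$ pieces equivalent to $Q'$. Lemma 7, with boundary $\partial Q'$, gives $H_1\oplus Q'\equiv H_1$. Hence $H_1\oplus Q'\in\Pi$, and so $H_1\oplus Q^+\in\Pi$. This proves (2).

Next we show that
$$X_0\text{ does not block }C^*\text{ under }\mathcal A.\tag{3}$$
Suppose it does. By Lemma 5, some $Z\subseteq X_0$ with $|Z|\le\gamma$ blocks $C^*$. The procedure considered $Z$ together with the types of $\mathcal A$ attached within $Z$. As $C^*$ is unmarked, $\rho$ marked components are blocked by $Z$, and hence by $X_0$. All of them lie in $\widehat G$.

The set $X$, together with optimal solutions for the components of $\widehat G-X$, is a solution for $\widehat G$. Moreover, $|\widehat Y\cap V(C)|\ge\operatorname{opt}(C)$ for every such component $C$. So this inequality is strict for at most $|X|$ components. By (1) and the choice of $\rho$, one of the $\rho$ blocked components is solved optimally by $\widehat Y$ and contains only pieces of frequent type. This contradicts that $X_0$ blocks it, and proves (3).

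By (3), there is an optimal solution $Y^*$ for $C^*$ such that $G[(V(C^*)\setminus Y^*)\cup X_0]$ is good. The graph $\widetilde G-(\widehat Y\cup Y^*)$ arises by adding the pieces of this graph to $H$. By (2), it belongs to $\Pi$. ∎

This completes the proof of Lemma 12. ∎

### Disconnected forbidden minors

**Lemma 14.** *Let $F$ have $c$ components, and let $T$ be an $F$-minor-free graph of treedepth at most $\eta$. There are a component $F^\circ$ of $F$ and a set $W$ of at most $c\eta$ vertices such that $T-W$ is $F^\circ$-minor-free.*

*Proof.* Fix a rooted forest of depth at most $\eta$ on $V(T)$ in which every edge of $T$ joins an ancestor to a descendant. Start with $T'=T$, $W=\emptyset$, and all components of $F$ *unplaced*.

While $T'$ contains an unplaced component as a minor, choose a deepest node $v$ such that the part of $T'$ in the subtree of $v$ contains one. Declare that component placed. Add $v$ and its ancestors to $W$, and delete them and the subtree of $v$ from $T'$.

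The models found are disjoint. So some component $F^\circ$ is never placed, and $|W|\le c\eta$. Each component of $T-W$ lies either in the final $T'$ or, at some step, in the part of $T'$ in the subtree of a child of $v$. In both cases it has no $F^\circ$-minor. ∎

*Proof of Theorem 4(a).* Let $\mathcal F^\circ$ consist of one component of each graph in $\mathcal F$. Let $\Pi^\circ$ be the class of partly red graphs that are $\mathcal F$-minor-free and become $\mathcal F^\circ$-minor-free when their red vertices are deleted.

Its members without red vertices are exactly the $\mathcal F^\circ$-minor-free graphs, so (T2) holds in the form required in Section 2. Conditions (T1), (T3), and (T5) hold as before. Deleting red vertices commutes with gluing. Thus the index of $\Pi^\circ$ is at most the product of the indices for $\mathcal F$ and $\mathcal F^\circ$, and Lemma 11 bounds it by $2^{2^{O_{\mathcal F}(t)}}$.

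Enumerate all choices of $\mathcal F^\circ$ and all sets $W\subseteq V(G)$ of size at most $\eta\sum_{F\in\mathcal F}|V(F)|$. For each choice, color $X\cup W$ red and apply Theorem 1 to $\Pi^\circ$ with modulator $X\cup W$. List the resulting instances, each tagged with its $\mathcal F^\circ$.

Every solution for $\Pi^\circ$ solves $\mathcal F$-Deletion. Conversely, let $Y$ solve $\mathcal F$-Deletion. Applying Lemma 14 to $G-X-Y$ and each $F\in\mathcal F$ shows that $Y$ is a solution for one of the enumerated choices. So the list has the stated property.

If $\mathcal F$ contains an edgeless graph, $\mathcal F$-Deletion is in $\mathsf P$. Otherwise it is NP-complete [23], and each listed instance can be translated into an $\mathcal F$-Deletion query of polynomially related size. ∎

## 5 Conclusion

Polynomial kernels for treedepth modulators exist for all tame classes. For connected forbidden minors, the worst-case degree is doubly exponential in the treedepth. For disconnected ones, Turing kernels exist while ordinary kernels may not.

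The algorithm of Theorem 1 has a finite table of test graphs built in, whose existence follows from (T4). We do not claim that this table is computable from an arbitrary description of $\Pi$. We also do not determine the constant in the top exponent, and Theorem 3 does not cover Vertex Cover or Feedback Vertex Set. It would be interesting to classify the families that need doubly exponential degree, and the disconnected families that admit ordinary polynomial kernels.

## Appendix A. Framework for boundaried graphs

Let $S\subseteq V(G)\setminus X$. We now glue along $S\cup X$. For $D\subseteq V(G)\setminus(S\cup X)$ and $Z\subseteq X$, let $G_S(D,Z)$ be the graph with vertex set $D\cup S\cup X$ whose edges are the edges of $G$ with one end in $D$ and the other in $D\cup S\cup Z$.

**Definition 15 (record).** Let $H$ be an $(S\cup X)$-graph. For $s\in S$, let $Q_s$ be the piece of $H$ containing $s$, and put $B_s=V(Q_s)\cap(S\cup X)$. The *record* of $H$ lists, for each $s\in S$, the set $B_s$ and the $\equiv_{B_s}$-class of $Q_s$ with respect to $\Pi$.

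**Lemma 16.** *Let $H$ and $H'$ have the same record. For every $(S\cup X)$-graph $J$ and every $s\in S$, the pieces of $H\oplus J$ and $H'\oplus J$ containing $s$ have the same type.*

*Proof.* The piece of $H\oplus J$ containing $s$ is a union of pieces of $H$ and $J$. These are the pieces linked to $s$ by a chain in which consecutive pieces share a vertex of $S$. Which pieces occur is determined by $J$ and the sets $B_{s'}$ for $s'\in S$. Replace the participating pieces of $H$ by their counterparts in $H'$, one at a time. Each replacement preserves the attachments, and by (G2) it preserves the equivalence class. ∎

A piece of $H\oplus J$ that avoids $S$ is simply a piece of $H$ or of $J$.

**Definition 17 (frame).** Fix a policy. A *frame* $(S,\lambda)$ assigns to each $s\in S$ a set $\lambda(s)\subseteq X$ with $|\lambda(s)|<\ell$. An $(S\cup X)$-graph is *$\lambda$-good* if it is good and, for each $s\in S$, the piece containing $s$ has all its attachments in $\lambda(s)$.

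The $\lambda$-good graphs are closed under subgraphs containing $S\cup X$. Write $\preceq_\lambda$ and $\equiv_\lambda$ for the relations of Section 2 defined by this class.

**Lemma 18.** *If $|S|\le t$, then $\equiv_\lambda$ has at most $M=1+(2^{t+\ell}\iota(t+\ell))^t$ classes.*

*Proof.* The graphs that are not $\lambda$-good form at most one class. By Lemma 16, two $\lambda$-good graphs with the same record are equivalent. In such a record, $B_s\subseteq S\cup\lambda(s)$. So each entry has at most $2^{t+\ell}\iota(t+\ell)$ possible values. ∎

## Appendix B. Omitted proofs from Section 2

*Proof of Lemma 10.* For each of the finitely many relevant boundary sizes and colorings, (T4) gives a finite list of test graphs that separates the equivalence classes. With these lists built in, (T5) lets us compute types and records.

Restrict $G$ to $V(C)\cup Z$, so that $X=Z$, and compute a decomposition of $C$. Call $Y\subseteq V(C)$ *valid* if $G-Y$ is good and $Y$ has at most $\eta$ vertices in each leaf. Since $\mathcal A$ is proper, valid sets are solutions for $C$.

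It suffices to compute the minimum size of a valid set. By Observation 6, this minimum is $\operatorname{opt}(C)$ when $Z=\emptyset$ and all types of members of $\Pi$ are allowed. In general, it equals $\operatorname{opt}(C)$ exactly when $Z$ does not block $C$.

Process the decomposition bottom-up, adding sibling components one at a time. Let $D$ be the current vertex set and $A$ the set of vertices removed above it. For each $S\subseteq A$ we compute a family $\mathcal R(D,S)$ of subsets of $D$ with the following property. In any valid $Y$ with $A\setminus Y=S$, the part $Y\cap D$ can be replaced by a member of $\mathcal R(D,S)$ so that the result is valid and no larger.

The following candidate families have this property.

- For a leaf, take all subsets of size at most $\eta$.
- For a union $D_1\cup D_2$ of siblings, take the unions of a member of $\mathcal R(D_1,S)$ and a member of $\mathcal R(D_2,S)$.
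- For a component with top vertex $r$, take the members of $\mathcal R(D\setminus\{r\},S\cup\{r\})$, and the members of $\mathcal R(D\setminus\{r\},S)$ with $r$ added.

Discard a candidate $Y'$ if $G_S(D\setminus Y',Z)$ has a piece that avoids $S$ and has type outside $\mathcal A$. Among the others, keep a smallest one for each record of this graph. All neighbors of $D$ lie in $A\cup Z$, so Lemma 16 shows that the property is preserved. The number of records is constant, and the algorithm runs in polynomial time. At the top, $\mathcal R(V(C),\emptyset)$ contains a minimum valid set if one exists. ∎

*Proof of Lemma 11.* We use the cut representation of connectivity from [1, 10].

A *pattern* is a graph $F$ with some vertices declared *rigid*. A graph contains the pattern if it has a minor model of $F$ in which rigid vertices have singleton branch sets. Containing $F$ as a minor is the case with no rigid vertices. Containing $F$ as a topological minor means containing one of the patterns obtained by making all vertices rigid and then subdividing some edges once with non-rigid vertices. So $\Pi$ is defined by finitely many forbidden patterns.

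Fix a pattern $F$ on $h$ vertices, a boundary $B$ with $|B|\le t$, and $B$-graphs $G_1,G_2$. A *shape* specifies pairwise disjoint sets $B_v\subseteq B$ for $v\in V(F)$. It also assigns a side in $\{1,2\}$ to every edge of $F$ and to every $v$ with $B_v=\emptyset$. There are at most $(h+1)^t2^{h+h^2}$ shapes.

A *half-model* of this shape in $G_i$ consists of disjoint sets $\varphi_i(v)\subseteq V(G_i)$ with $\varphi_i(v)\cap B=B_v$, subject to these conditions.

- If $B_v\ne\emptyset$, every component of $G_i[\varphi_i(v)]$ meets $B_v$.
- If $B_v=\emptyset$, then $\varphi_i(v)$ is nonempty and connected when $v$ has side $i$, and is empty otherwise.
- If $v$ is rigid, then $|\varphi_i(v)|\le1$.
- If an edge $uv$ has side $i$, then $G_i$ has an edge between $\varphi_i(u)$ and $\varphi_i(v)$.

The graph $G_1\oplus G_2$ contains the pattern if and only if there are half-models $\varphi_1,\varphi_2$ of a common shape such that $\varphi_1(v)\cup\varphi_2(v)$ is connected whenever $B_v\neq\emptyset$.

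Fix a shape and a vertex $b_v$ in each nonempty $B_v$. Let $\mathcal U$ consist of the subsets of $\bigcup_vB_v$ that contain every $b_v$. Associate with $\varphi_i$ a vector $x(\varphi_i)\in\mathbb F_2^{\mathcal U}$. Its $U$-entry is $1$ exactly when no component of any $G_i[\varphi_i(v)]$ meets both $U$ and $B\setminus U$.

Let $c_v$ be the number of components induced by $\varphi_1(v)\cup\varphi_2(v)$. The number of coordinates in which both vectors equal $1$ is $\prod_{v:B_v\ne\emptyset}2^{c_v-1}$. So their inner product is $1$ exactly when all these sets are connected.

Consequently, whether a matching pair of half-models exists depends on $G_1$ only through the span of its vectors. A space of dimension at most $2^t$ over $\mathbb F_2$ has at most $2^{4^t}$ subspaces. The spans for all patterns and shapes determine the class of $G_1$, which gives the bound. ∎

## Appendix C. Main lemma

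Fix $G$, $X$, and a policy. Put $t=2\eta$, and let $M$ be as in Lemma 18. All frames have $|S|\le t$, and $D$ always denotes a subset of $V(G)\setminus(S\cup X)$. Write $\operatorname{opt}(D)$ for $\operatorname{opt}(G[D])$.

**Definition 19 (faithful).** A set $Z\subseteq X$ is *faithful* for $(D,S,\lambda)$ if for every $Y\subseteq D$ with $|Y|\le\operatorname{opt}(D)+|S|$ there is $Y'\subseteq D$ such that
$$|Y'|\le|Y|\qquad\text{and}\qquad G_S(D\setminus Y',X)\preceq_\lambda G_S(D\setminus Y,Z).$$

If the graph on the right is not $\lambda$-good, the condition holds with $Y'=Y$. So we only need to treat the case that it is $\lambda$-good. In that case $Y$ is a solution for $G[D]$, because each component of $G[D\setminus Y]$ is a subgraph of a piece that belongs to $\Pi$.

**Lemma 20 (disconnected case).** *Let $D_1,\dots,D_m$ be the vertex sets of the components of $G[D]$. If each $(D_i,S,\lambda)$ has a faithful set $Z_i$ of size at most $b$, then $(D,S,\lambda)$ has one of size at most $M(M+t)b$.*

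*Proof.* Say that an $(S\cup X)$-graph $P$ *absorbs* the index $i$ if there is $Y_i\subseteq D_i$ with
$$|Y_i|\le\operatorname{opt}(D_i)\qquad\text{and}\qquad P\oplus G_S(D_i\setminus Y_i,X)\preceq_\lambda P.$$
This depends only on the $\equiv_\lambda$-class of $P$. For each class, select $M+t$ indices that it does not absorb, or all such indices if there are fewer. Let $I$ be the set of selected indices, and put $Z=\bigcup_{i\in I}Z_i$. This set has the required size.

Let $Y\subseteq D$ satisfy $|Y|\le\operatorname{opt}(D)+|S|$, with $G_S(D\setminus Y,Z)$ being $\lambda$-good. Then $|Y\cap D_i|\ge\operatorname{opt}(D_i)$ for all $i$. Since $\operatorname{opt}$ is additive, every $i$ satisfies $|Y\cap D_i|\le\operatorname{opt}(D_i)+|S|$, and at most $t$ indices have $|Y\cap D_i|>\operatorname{opt}(D_i)$.

For $i\in I$, faithfulness of $Z_i$ gives $Y_i'\subseteq D_i$ with $|Y_i'|\le|Y\cap D_i|$ and
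$$H_i:=G_S(D_i\setminus Y_i',X)\preceq_\lambda G_S(D_i\setminus Y,Z_i).$$
Let $P=\bigoplus_{i\in I}H_i$. By (G1) and (G2), $P\preceq_\lambda G_S(D\setminus Y,Z)$.

We claim that $P$ absorbs every index outside $I$. Otherwise $I$ contains $M+t$ indices that $P$ does not absorb. At least $M$ of them satisfy $|Y_j'|\le\operatorname{opt}(D_j)$. Lemma 7, applied to these $M$ summands of $P$, gives one with $P\oplus H_j\equiv_\lambda P$. Then $P$ absorbs $j$, a contradiction.

For each $i\notin I$, let $Y_i'$ witness that $P$ absorbs $i$. Put $Y'=\bigcup_{i=1}^mY_i'$. Then $|Y'|\le|Y|$. Absorbing the indices outside $I$ one at a time gives
$$G_S(D\setminus Y',X)\preceq_\lambda P\preceq_\lambda G_S(D\setminus Y,Z).\qquad\blacksquare$$

**Lemma 21 (removing a vertex).** *Let $r\in D$, $D'=D\setminus\{r\}$, $S'=S\cup\{r\}$, $|S'|\le t$, and $b\ge2$. Suppose $D'$ has a faithful set of size at most $b$ for $(S,\lambda)$, and for every extension of $\lambda$ to a frame on $S'$. Then $(D,S,\lambda)$ has a faithful set of size at most $(t+4)b^\ell$.*

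*Proof.* Let $Z^0$ be the given set for $(D',S,\lambda)$. For $\Lambda\subseteq X$ with $|\Lambda|<\ell$, let $\lambda_\Lambda$ extend $\lambda$ by $r\mapsto\Lambda$, and let $Z_\Lambda$ be the given set for $(D',S',\lambda_\Lambda)$. Put $\Lambda_0=N_G(r)\cap X$.

If $|\Lambda_0|\ge\ell$, let $Z$ consist of $Z^0$ and $\ell$ vertices of $\Lambda_0$. Otherwise, let $\mathcal L$ be the smallest family that contains $\Lambda_0$ and is closed under the rule
$$\Lambda\in\mathcal L,\quad z\in Z_\Lambda,\quad|\Lambda\cup\{z\}|<\ell\quad\Longrightarrow\quad\Lambda\cup\{z\}\in\mathcal L.$$
Then $|\mathcal L|\le1+b+\dots+b^{\ell-1}$. Define
$$Z=Z^0\cup\Lambda_0\cup\bigcup_{s\in S}Z_{\lambda(s)}\cup\bigcup_{\Lambda\in\mathcal L}Z_\Lambda.$$
In both cases $|Z|\le b+\ell+tb+2b^\ell\le(t+4)b^\ell$.

Let $Y\subseteq D$ satisfy $|Y|\le\operatorname{opt}(D)+|S|$, with $H:=G_S(D\setminus Y,Z)$ being $\lambda$-good. We use $\operatorname{opt}(D)\le\operatorname{opt}(D')+1$.

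(**$r\in Y$**) We have $|Y\setminus\{r\}|\le\operatorname{opt}(D')+|S|$. Apply faithfulness of $Z^0$ to $Y\setminus\{r\}$, and add $r$ to the resulting set. Since $Z^0\subseteq Z$, this gives the required $Y'$.

(**$r\notin Y$**) Let $Q$ be the piece of $H$ containing $r$. Since $|\partial Q|<\ell$, the construction of $Z$ forces $|\Lambda_0|<\ell$ and $\Lambda_0\subseteq\partial Q$. Choose $\Lambda$ as follows.

1. If $Q$ contains a vertex $s\in S$, let $\Lambda=\lambda(s)$.
2. Otherwise, let $\Lambda$ be inclusion-maximal among the members of $\mathcal L$ contained in $\partial Q$. The closure rule gives $\partial Q\cap Z_\Lambda\subseteq\Lambda$. Also $\Lambda_0\subseteq\Lambda$.

Let $R$ be the graph on $S'\cup X$ consisting of the edges of $G$ from $r$ to $S\cup X$. Put
$$H_\Lambda=R\oplus G_{S'}(D'\setminus Y,Z_\Lambda),$$
glued along $S'\cup X$. This is a spanning subgraph of $H$ that lacks only edges into $X$.

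We claim that for every $(S\cup X)$-graph $J$,
$$H\oplus J\text{ is }\lambda\text{-good}\quad\Longrightarrow\quad H_\Lambda\oplus J\text{ is }\lambda_\Lambda\text{-good}.\tag{4}$$
The graph $H_\Lambda\oplus J$ is $\lambda$-good, being a subgraph of $H\oplus J$. It remains to check the piece containing $r$. In case 1 this piece contains $s$, so its attachments lie in $\lambda(s)=\Lambda$. In case 2 it avoids $S$ and is unaffected by $J$. Its attachments then lie in $\Lambda_0\cup(\partial Q\cap Z_\Lambda)\subseteq\Lambda$. This proves (4).

As $|Y|\le\operatorname{opt}(D')+|S'|$, faithfulness of $Z_\Lambda$ gives $Y'\subseteq D'$ with $|Y'|\le|Y|$ and
$$G_{S'}(D'\setminus Y',X)\preceq_{\lambda_\Lambda}G_{S'}(D'\setminus Y,Z_\Lambda).$$
Suppose $H\oplus J$ is $\lambda$-good. Use (4), and test the last relation against the $(S'\cup X)$-graph $R\oplus J$. This shows that $G_S(D\setminus Y',X)\oplus J$ is $\lambda_\Lambda$-good, and hence $\lambda$-good. Thus $G_S(D\setminus Y',X)\preceq_\lambda H$. ∎

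Say that $D$ has *height at most $j$* if for every component $K$ of $G[D]$, either $K$ has at most $\ell$ neighbors in $X$, or $j\ge1$ and deleting some vertex of $K$ leaves a set of height at most $j-1$. Put
$$\mu=\ell(t+4)M(M+t),\qquad b_j=\mu^{1+\ell+\dots+\ell^j}.$$

**Lemma 22 (Main lemma, inductive form).** *If $D$ has height at most $j$ and $|S|+j\le t$, then $(D,S,\lambda)$ has a faithful set of size at most $b_j$.*

*Proof.* Use induction on $j$. If a component has at most $\ell$ neighbors in $X$, these neighbors form a faithful set for it, with $Y'=Y$. Any other component has a faithful set of size at most $(t+4)b_{j-1}^\ell$, by induction and Lemma 21. Lemma 20 now gives the bound $\mu=b_0$ for $j=0$, and $\mu b_{j-1}^\ell=b_j$ for $j>0$. ∎

*Proof of Lemma 5.* Let $Z\neq\emptyset$ be a minimal blocking set. Delete all edges between $C$ and $X\setminus Z$. Now a set $W\subseteq X$ blocks $C$ exactly when $W\cap Z$ blocked it originally. In particular, $X$ blocks $C$.

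Choose $z\in Z$. By minimality, there is an optimal solution $Y_0$ for $C$ such that $G[(V(C)\setminus Y_0)\cup(Z\setminus\{z\})]$ is good. So every component of $C-Y_0$ has at most $\ell$ neighbors in $X$. By Observation 6, $Y_0$ has at most $\eta$ vertices in each leaf of a decomposition of $C$. Following the decomposition and then deleting these vertices shows that $V(C)$ has height at most $2\eta=t$.

Lemma 22, with the empty frame, gives a faithful set $W$ for $V(C)$ of size at most
$$\gamma:=\mu^{\ell^{2\eta+1}}\ge b_t.$$
Suppose $W$ does not block $C$. Then $G_\emptyset(V(C)\setminus Y,W)$ is good for some optimal $Y$. Faithfulness and (G3) give $Y'$ with $|Y'|\le|Y|$ such that $G_\emptyset(V(C)\setminus Y',X)$ is good. This $Y'$ is an optimal solution, contradicting that $X$ blocks $C$.

Hence $W\cap Z$ blocked $C$ originally. Minimality gives $Z\subseteq W$, so $|Z|\le\gamma$. Finally, $\log\mu=O_\ell\big(\eta^2\log(2\iota(2\eta+\ell))\big)$, so $\gamma$ has the stated form. ∎

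## Appendix D. Kernelization lower bounds

Both reductions use formulas over *registers* that take values in a finite set $A\supseteq\{1,2\}$. A *literal* has the form $s=a$, for a register $s$ and $a\in A$. A *clause* is a nonempty disjunction of literals. We encode a Boolean variable $x$ as a register, writing $x=1$ for $x$ and $x=2$ for $\neg x$. This preserves satisfiability.

For $h\ge4$ and a formula $\Phi$, construct a graph $G_h(\Phi)$ as follows.

- Create a clique of $h-2$ *spine* vertices. For each value in $A$, create a vertex adjacent to the whole spine.
- Create a vertex for each register.
- For each clause, create a clique consisting of $h-2$ *dummy* vertices and one *literal vertex* per literal.
- Join each literal vertex for $s=a$ to the register $s$ and to the value $a$.

**Lemma 23.**

*(i) Given a satisfying assignment, keep in each clause clique only the dummies and one true literal vertex. The remaining graph has treewidth at most $h-2$.*

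*(ii) Any literal vertices for $s=a$ and $s=b$ with $a\ne b$, together with $s$, $a$, $b$, and the spine, contain a subdivision of $K_h$.*

*Proof.* For (i), the spine and the values induce a graph of treewidth $h-2$. A register $s$ with value $a$ and its kept literal vertices form, with $a$, a copy of some $K_{2,m}$. It is attached to the spine and values only at $a$. Each kept clique $K_{h-1}$ is attached only at its literal vertex. Gluing at single vertices preserves the treewidth bound.

For (ii), the spine with $a$ and $b$ induces $K_h$ minus the edge $ab$. The path through the two literal vertices and $s$ supplies this edge. ∎

The next lemma is a many-valued version of the usual splitting of long clauses. Put $q_j=2^{2^j+2}$, so that $q_0=8$ and $q_j=(q_{j-1}/2)^2$.

**Lemma 24.** *Let $A\supseteq\{1,\dots,q_j\}$. A clause $c$ with at most $q_j$ literals can be replaced by a formula of size depending only on $j$, using new registers, such that:*

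- *an assignment satisfies $c$ if and only if it extends to a satisfying assignment of the formula;*
- *the new registers and the clause cliques induce a subgraph of treedepth at most $j+h+6$.*

*Proof.* For $j=0$, keep $c$. Its clique has at most $h+6$ vertices.

For $j>0$, let $p=q_{j-1}/2$. Write $c=c_1\vee\dots\vee c_p$, where each $c_i$ has at most $p$ literals and may be empty. Introduce a register $s$ and the $p$ clauses
$$c_i\ \vee\bigvee_{a\in\{1,\dots,p\}\setminus\{i\}}(s=a),\qquad i=1,\dots,p.$$
If $c_i$ is true, setting $s=i$ satisfies all of them. Conversely, every value of $s$ falsifies all the $s$-literals in at least one of them, so some $c_i$ must be true.

Each new clause has at most $2p-1<q_{j-1}$ literals. Replace each by induction, using separate new registers. After deleting $s$, the $p$ resulting subgraphs are pairwise nonadjacent. So the treedepth grows by at most one. ∎

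*Proof of Theorem 3.* Dell and van Melkebeek [12] proved the following for every $q\ge3$ and $\varepsilon>0$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, no polynomial-time algorithm maps $n$-variable $q$-CNF formulas to equivalent instances of any language with bitsize $O(n^{q-\varepsilon})$. As in [22], we reduce from this problem.

Let $j=\eta-h-6$, so that $q=q_j$, and let $A=\{1,\dots,q\}$. Apply Lemma 24 to each clause of a given $q$-CNF formula, obtaining $\Phi$. Put $G=G_h(\Phi)$. Let $X$ consist of the spine, the values, and the $n$ original registers. Then $|X|=n+q+h-2$ and $\operatorname{td}(G-X)\le\eta$. Set
$$k=\sum_K\big(|K|-(h-1)\big),$$
where $K$ ranges over the clause cliques.

If $\Phi$ is satisfiable, Lemma 23(i) gives a solution of size $k$.

Conversely, a solution keeps at most $h-1$ vertices of each clause clique. A solution of size at most $k$ therefore keeps exactly $h-1$ from each, and deletes nothing else. So each clause keeps a literal vertex. By Lemma 23(ii), the kept literals never give a register two different values. They therefore extend to a satisfying assignment.

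A kernel of bitsize $O(|X|^{q-\varepsilon})$ would now compress the original formula to $O(n^{q-\varepsilon})$ bits. ∎

*Proof of Theorem 4(b).* We give an OR-cross-composition from 3-SAT. That is, we turn formulas $\phi_1,\dots,\phi_m$ on the same $n$ variables, in polynomial time, into one instance that is positive exactly when some $\phi_i$ is satisfiable and whose parameter is polynomial in $n$. This excludes a polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [3].

Take $h=4$ and $A=\{1,2\}$. For each $i$, introduce a register $r_i$, the clause $(r_i=2)\vee c$ for every clause $c$ of $\phi_i$, and the unit clause $r_i=1$. Build the graph as above, but give each unit clause six dummies. Its clique is then a $K_7$, which we call the $i$th *selector*. All other clause cliques have at most six vertices.

Let $X$ consist of the spine, the values, and the $n$ variables. Then $|X|=n+4$. Deleting the registers $r_i$ from $G-X$ leaves cliques of size at most seven, and each component of $G-X$ contains only one $r_i$. So $\operatorname{td}(G-X)\le8$. Set
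$$k=\sum_K(|K|-3)-4,$$
where $K$ ranges over all clause cliques, including the selectors.

Suppose $\phi_i$ is satisfiable. Extend a satisfying assignment by $r_i=1$ and $r_j=2$ for $j\ne i$. Keep the whole $i$th selector, and keep three dummies of every other selector. In each remaining clause clique, keep the dummies and one true literal vertex. This deletes exactly $k$ vertices.

As in Lemma 23(i), every block of the remaining graph has treewidth at most two, except for the $K_7$. Since $K_4$ has maximum degree three, a $2K_4$-minor would give two disjoint subdivisions of $K_4$. Each lies within a block, so both would lie in the $K_7$. This is impossible.

Conversely, suppose deleting at most $k$ vertices leaves no $2K_4$-minor. At most one clause clique keeps four or more vertices. The budget then forces one selector, say the $i$th, to be kept entirely. It also forces every other clause clique to keep exactly three vertices, and nothing else to be deleted.

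The six dummies of the $i$th selector contain a $K_4$. By Lemma 23(ii), two conflicting kept literals would give a subdivision of $K_4$ disjoint from it. So the kept literals are consistent, and they include $r_i=1$. The clique of each clause $(r_i=2)\vee c$ keeps a literal vertex, which must therefore belong to $c$. Hence $\phi_i$ is satisfiable. ∎
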